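\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Tachikawa's first conjecture for graded algebras]{Tachikawa's first conjecture, degenerations of graded algebras, and torsionfreeness of simple modules}
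\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a finite dimensional positively graded algebra of top degree $d$. Tachikawa's first conjecture predicts that $A$ is self-injective if $\Ext^i_A(DA,A)=0$ for all $i>0$. We prove it for every graded degeneration of a self-injective algebra, using only the vanishing for $1\leq i\leq d$. As an application, the conjecture passes from the generic fiber of a graded family to the special fiber. When $A$ is connected, we bound the degrees in which Poincar\'e duality can fail in a counterexample. This yields the conjecture for level algebras and for algebras with $d\leq 3$, with no commutativity assumption. Finally, we show that $A$ is self-injective if its simple left modules are $m$-torsionfree for all $m$. The conjecture for arbitrary graded algebras is not settled here.
\end{abstract}
\maketitle

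\section{Introduction}
Several of the homological conjectures in representation theory ask whether self-injectivity can be recognized from the vanishing of cohomology. Let $A$ be a finite dimensional algebra over a field $k$, and set $D=\Hom_k(-,k)$. Tachikawa's first conjecture \cite{Tachikawa} reads as follows: \emph{if $\Ext^i_A(DA,A)=0$ for all $i>0$, then $A$ is self-injective.}

For commutative local algebras with radical cube zero, the conjecture is due to Asashiba and Hoshino; see \cite{Asashiba,AH}. For noncommutative algebras with radical cube zero, it is a consequence of the work of Zhang and Zhou \cite{ZZ} on the Auslander--Reiten conjecture. Avramov, Buchweitz, and \c{S}ega \cite{ABSega} proved it for several classes of commutative rings, including those with a generically Gorenstein deformation.

Recently, OpenAI \cite{OpenAI} constructed a counterexample to Tachikawa's second conjecture. Enomoto and Marczinzik \cite{EM} showed that the two conjectures are equivalent as statements about all algebras over a given field, so the first one also fails in general. However, the endomorphism algebra in \cite{OpenAI} violates the generalized Nakayama conjecture, which Wilson \cite{Wilson} proved for positively graded algebras. To our knowledge, the first conjecture remains open for positively graded algebras and for local algebras. The usual reduction to the Nakayama conjecture does not allow one to deduce it from Wilson's theorem; see Remark \ref{Wilson-remark}.

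We do not settle either of these two cases in full. Our first main result, proved in Section \ref{Section 3}, settles the conjecture for all graded degenerations (cf.\ \ref{def-degeneration}) of self-injective algebras. It is a noncommutative graded counterpart of the result of \cite{ABSega} just mentioned, and it places no restriction on the Loewy length or on the number of simple modules.

\begin{theorem}[See \ref{degeneration}]\label{T1}
Let $A$ be a positively graded algebra of top degree $d$ which is a graded degeneration of a self-injective algebra. If $\Ext^i_A(DA,A)=0$ for $1\leq i\leq d$, then $A$ is self-injective.
\end{theorem}

The theorem applies, for instance, to the associated graded algebra of a positively graded self-injective algebra with respect to any nilpotent homogeneous ideal; see Corollary \ref{associated graded}. It also shows that a graded counterexample could never be removed by a graded deformation.

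\begin{corollary}[See \ref{specialization}]\label{C1}
If Tachikawa's first conjecture holds for a positively graded algebra $B$, then it holds for every graded degeneration of $B$.
\end{corollary}

In Section \ref{Section 4}, we turn to connected graded algebras, which are local, and we no longer assume that a deformation exists.

\begin{theorem}[See \ref{connected} and \ref{connected cases}]\label{T2}
Let $A$ be a connected graded algebra of top degree $d$ such that $\Ext^i_A(DA,A)=0$ for $1\leq i\leq 3d$. Then $\dim_kA_d=1$. Moreover, $A$ is self-injective in each of the following cases{\rm :}
\begin{enumerate}
\item $d\leq 3$.
\item $A$ is level, that is, its left socle is $A_d$.
\item The multiplication $A_j\times A_{d-j}\to A_d$ is a perfect pairing for all $j<d/2$.
\item This pairing is perfect for all $j\leq d/3$ and all $j\geq 2d/3$.
\end{enumerate}
\end{theorem}

For connected algebras generated in degree one, case (1) extends the known range from radical cube zero to radical fourth power zero.

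The hypothesis of the conjecture says that the transpose of $DA$ is $\infty$-torsionfree (cf.\ \ref{def-torsionfree}). In Section \ref{Section 5}, we impose the same condition on the simple modules. Marczinzik \cite{Marczinzik} asked whether an algebra is self-injective once its simple left modules are reflexive, that is, $2$-torsionfree. Ringel \cite{Ringel} gave a counterexample. The case $r=0$ of the next result shows that, for graded algebras, the answer becomes affirmative when $2$ is replaced by $\infty$.

\begin{theorem}[See \ref{simple}]\label{T3}
Let $A$ be a positively graded algebra and $r\geq 0$. Then $A$ has self-injective dimension at most $r$ on both sides if and only if the $r$-th syzygy of each simple left $A$-module is $\infty$-torsionfree.
\end{theorem}

The Hilbert series identities used in Sections \ref{Section 4} and \ref{Section 5} are standard. They go back to Wilson \cite{Wilson} and, in the commutative case, to Avramov, Buchweitz, and Sally \cite{ABSally}.

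\section{Notation and Terminology}
Unless stated otherwise, modules are finitely generated left modules. The shift of a graded module $M$ is given by $M(l)_j=M_{l+j}$. The Hilbert series of a finite dimensional graded vector space $V$ is $H_V=\sum_j(\dim_kV_j)t^j$.

\begin{chunk}\label{def-graded}
\textbf{Positively graded algebras.} Let $\OO$ be a field or a discrete valuation ring. A \emph{positively graded algebra} over $\OO$ is a graded $\OO$-algebra $\Lambda=\Lambda_0\oplus\cdots\oplus\Lambda_d$ that is free of finite rank over $\OO$ and satisfies $\Lambda_0=\OO e_1\times\cdots\times\OO e_n$. It need not be generated in degree one. If $\Lambda_d\neq 0$, then $d$ is its \emph{top degree}. It is \emph{connected} if $n=1$.

A graded module whose underlying module is projective is a direct sum of modules of the form $\Lambda e_i(l)$. For graded modules $M$ and $N$, the group $\Ext^i_\Lambda(M,N)$ is graded, and we set
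$$
\E^i_\Lambda(M,N)=\Ext^i_\Lambda(M,N)_0 .
$$
These are the extension groups in the category of graded modules. They are finitely generated over $\OO$.

The letter $A$ always denotes a positively graded algebra of top degree $d$ over a field $k$. Its simple modules $S_i=A_0e_i$ are placed in degree zero.
\end{chunk}

\begin{chunk}\label{degree bound}
\textbf{Minimal graded resolutions.} Let $M$ and $N$ be graded $A$-modules with $M_j=0$ for $j<u$ and $N_j=0$ for $j>v$. The $i$-th term of the minimal graded projective resolution of $M$ is generated in degrees at least $u+i$. Hence
$$
\E^i_A(M,N)=0\quad\text{for } i>v-u.
$$
Dually, the $i$-th term of the minimal graded injective resolution of $N$ is zero in degrees greater than $v-i$. Thus each internal degree meets only finitely many terms of these resolutions, and alternating sums of their Hilbert series make sense.

Assume that $A$ is connected, and let $M'$ be a graded right module. Write the minimal resolution of $M$ as $A\otimes_kV_\bullet$. Then $H_M=H_A\sum_i(-1)^iH_{V_i}$, and $\Tor^A(M',M)$ is the homology of $M'\otimes_kV_\bullet$. This gives an equality in $\Z((t))$:
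\begin{equation}\label{Euler-Tor}
\sum_{i\geq 0}(-1)^iH_{\Tor^A_i(M',M)}=H_{M'}H_M/H_A .
\end{equation}
\end{chunk}

\begin{chunk}\label{def-degeneration}
\textbf{Graded degenerations.} Let $\OO$ be a discrete valuation ring with uniformizer $\pi$, residue field $k$, and fraction field $K$. If $\Lambda$ is a positively graded algebra over $\OO$, then $A=\Lambda/\pi\Lambda$ is called a \emph{graded degeneration} of the $K$-algebra $\Lambda_K=K\otimes_\OO\Lambda$. The fields $k$ and $K$ may have different characteristics.

A \emph{lattice} is a graded $\Lambda$-module that is free over $\OO$. For a lattice $L$, set $\ov L=L/\pi L$ and $L_K=K\otimes_\OO L$.
\end{chunk}

\begin{chunk}\label{def-torsionfree}
\textbf{Torsionfreeness.} Set $(-)^\ast=\Hom_A(-,A)$. The \emph{transpose} $\Tr(M)$ of a module $M$ is the cokernel of $P_0^\ast\to P_1^\ast$, where $P_1\to P_0$ is a projective presentation of $M$. Following Auslander and Bridger \cite{AB}, one calls $M$ \emph{$m$-torsionfree} when $\Ext^i_{A^{\rm op}}(\Tr(M),A)=0$ for $1\leq i\leq m$, and \emph{$\infty$-torsionfree} when this holds for every $m$. The latter condition is equivalent to the following: the natural map $M\to M^{\ast\ast}$ is bijective, and $\Ext^i_{A^{\rm op}}(M^\ast,A)=0$ for all $i>0$.

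An $\infty$-torsionfree module $M$ with $\Ext^i_A(M,A)=0$ for all $i>0$ is \emph{Gorenstein projective}. We write $\Omega^r(M)$ for the $r$-th syzygy in the minimal projective resolution of $M$.
\end{chunk}

\section{Degenerations of self-injective algebras}\label{Section 3}
The goal of this section is Theorem \ref{T1}; see Theorem \ref{degeneration}. We keep the notation of \ref{def-degeneration}. The idea is to embed a projective lattice into a lift of an injective $A$-module, and then to compute an Euler characteristic of the cokernel in two ways.

\begin{lemma}\label{reduction}
Let $L$ and $N$ be lattices. If $\E^i_A(\ov L,\ov N)=0$, then $\E^i_\Lambda(L,N)=0$.
\end{lemma}
\begin{proof}
Choose a resolution $F\to L$ by finitely generated graded projective modules. It splits over $\OO$, so $\ov F$ is a projective resolution of $\ov L$ over $A$. The complex $X=\Hom_\Lambda(F,N)_0$ consists of free $\OO$-modules of finite rank, and $X/\pi X\cong\Hom_A(\ov F,\ov N)_0$. Therefore we get an exact sequence
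$$
\E^i_\Lambda(L,N)\xrightarrow{\pi}\E^i_\Lambda(L,N)\to\E^i_A(\ov L,\ov N).
$$
Now apply Nakayama's lemma.
\end{proof}

\begin{lemma}\label{bounded}
For all graded $\Lambda$-modules $M$ and $N$, one has $\E^i_\Lambda(M,N)=0$ for $i\gg 0$.
\end{lemma}
\begin{proof}
For lattices, this follows from \ref{degree bound} and Lemma \ref{reduction}. An arbitrary graded module is a quotient of a projective lattice by a sublattice. The long exact sequences in the two variables give the general case.
\end{proof}

\begin{chunk}\label{def-chi}
Let $G$ and $N$ be graded $\Lambda$-modules, where $G$ has finite length. Each $\E^i_\Lambda(G,N)$ is killed by a power of $\pi$, and hence has finite length over $\OO$. By Lemma \ref{bounded}, the integer
$$
\chi(G,N)=\sum_{i\geq 0}(-1)^i\ell_\OO\big(\E^i_\Lambda(G,N)\big)
$$
is defined. The function $\chi(G,-)$ is additive on short exact sequences.
\end{chunk}

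\begin{lemma}\label{chi-zero}
If both $G$ and $N$ have finite length, then $\chi(G,N)=0$.
\end{lemma}
\begin{proof}
By additivity, we may assume that $N$ is simple as a graded module. Then $\pi$ and the nilpotent ideal $\Lambda_{>0}$ annihilate $N$. Thus $N\cong T/\pi T$, where $T=(\Lambda/\Lambda_{>0})e_i(l)$ for some $i$ and $l$. The exact sequence $0\to T\xrightarrow{\pi}T\to N\to 0$ yields $\chi(G,N)=\chi(G,T)-\chi(G,T)=0$.
\end{proof}

\begin{proposition}\label{lattice}
Let $P=\Lambda e_s$ for some $s$, and let $L$ be a lattice such that $L_K\cong P_K$ as graded modules. Assume
$$
\E^i_A(\ov L,\ov L)=0=\E^i_A(\ov L,\ov P)\quad\text{for } 1\leq i\leq d.
$$
Then $L\cong P$.
\end{proposition}
\begin{proof}
Both $P$ and $L$ are concentrated in degrees $0,\ldots,d$. By \ref{degree bound}, the assumed vanishing holds for $i>d$ as well. Lemma \ref{reduction} now gives
\begin{equation}\label{vanishing}
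\E^i_\Lambda(L,L)=0=\E^i_\Lambda(L,P)\quad\text{for all } i>0.
\end{equation}

The $\OO$-module $\E^0_\Lambda(P,L)\cong e_sL_0$ is free. It has rank one, because $L_K\cong P_K$ and $e_sP_0=\OO e_s$. Let $\alpha\colon P\to L$ be a generator. The degree zero endomorphisms of $P_K$ are the scalars, so the nonzero map $\alpha_K$ is bijective. Hence there is a short exact sequence
$$
0\to P\xrightarrow{\alpha}L\to G\to 0
$$
in which $G$ has finite length. By Lemma \ref{chi-zero},
\begin{equation}\label{equal chi}
\chi(G,L)-\chi(G,P)=\chi(G,G)=0.
\end{equation}

Let $N$ be either $L$ or $P$. Since $N$ is free over $\OO$, we have $\E^0_\Lambda(G,N)=0$. Apply $\E^\ast_\Lambda(-,N)$ to the short exact sequence above. By \eqref{vanishing} and the projectivity of $P$, we obtain $\E^i_\Lambda(G,N)=0$ for $i\geq 2$, together with an exact sequence
$$
\E^0_\Lambda(L,N)\xrightarrow{-\circ\alpha}\E^0_\Lambda(P,N)\to\E^1_\Lambda(G,N)\to 0.
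$$
In particular, $\chi(G,N)=-\ell_\OO(\E^1_\Lambda(G,N))$.

For $N=L$, the first map sends the identity to the generator $\alpha$. It is therefore surjective, and $\chi(G,L)=0$. It follows from \eqref{equal chi} that $\chi(G,P)=0$, that is, $\E^1_\Lambda(G,P)=0$. Thus the short exact sequence splits. The torsion module $G$ is then a direct summand of the lattice $L$, and so $G=0$.
\end{proof}

\begin{theorem}\label{degeneration}
Assume that $\Lambda_K$ is self-injective and that $\Ext^i_A(DA,A)=0$ for $1\leq i\leq d$. Then $A$ is self-injective.
\end{theorem}
\begin{proof}
Fix $j$, and consider the lattice $I=\Hom_\OO(e_j\Lambda,\OO)$. The module $I_K$ is an indecomposable injective module over $\Lambda_K$, and hence it is projective. By \ref{def-graded}, there exist $s$ and $l$ such that $L=I(l)$ satisfies $L_K\cong\Lambda_Ke_s$ as graded modules.

The $A$-module $\ov L=D(e_jA)(l)$ is injective, so $\E^i_A(\ov L,\ov L)=0$ for $i>0$. The space $\E^i_A(\ov L,Ae_s)$ is a direct summand of $\Ext^i_A(DA,A)$, so it is zero for $1\leq i\leq d$. By Proposition \ref{lattice}, $L\cong\Lambda e_s$. Therefore $D(e_jA)$ is projective over $A$. As $j$ is arbitrary, $A$ is self-injective.
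\end{proof}

\begin{corollary}\label{specialization}
If Tachikawa's first conjecture holds for $\Lambda_K$, then it holds for $A$.
\end{corollary}
\begin{proof}
Assume $\Ext^i_A(DA,A)=0$ for all $i>0$. Applying Lemma \ref{reduction} to all shifts of $\Lambda$, we get $\Ext^i_\Lambda(\Hom_\OO(\Lambda,\OO),\Lambda)=0$ for all $i>0$. After tensoring with $K$, this is the hypothesis of the conjecture for $\Lambda_K$. Hence $\Lambda_K$ is self-injective, and Theorem \ref{degeneration} applies.
\end{proof}

\begin{corollary}\label{associated graded}
Let $B$ be a positively graded self-injective $k$-algebra of top degree $d$, and let $\mathfrak a\subseteq B_{>0}$ be a homogeneous ideal. Set $A=\gr_{\mathfrak a}(B)=\bigoplus_{p\geq 0}\mathfrak a^p/\mathfrak a^{p+1}$. Then $A$ is self-injective if and only if $\Ext^i_A(DA,A)=0$ for $1\leq i\leq d$.
\end{corollary}
\begin{proof}
Take $\OO=k[[\pi]]$ and $\Lambda=\sum_{p\geq 0}\OO\pi^{-p}\mathfrak a^p\subseteq K\otimes_kB$, with the grading inherited from $B$. Choose a homogeneous basis of $B$ adapted to the $\mathfrak a$-adic filtration. For a basis element $x$, let $p(x)$ be the largest $p$ with $x\in\mathfrak a^p$. The elements $\pi^{-p(x)}x$ form an $\OO$-basis of $\Lambda$. It follows that $\Lambda$ is positively graded, $\Lambda/\pi\Lambda\cong A$, and $\Lambda_K=K\otimes_kB$. The last algebra is self-injective, so Theorem \ref{degeneration} gives the ``if'' part. The converse is clear.
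\end{proof}

A graded degeneration of a self-injective algebra need not be self-injective, as the next example shows.

\begin{example}
For integers $c_i\geq 2$ and arbitrary scalars $q_{ij}\in k$, let
$$
A=k\langle x_1,\ldots,x_m\rangle/(x_i^{c_i},\ x_jx_i-q_{ij}x_ix_j\text{ for } i<j).
$$
Replace each $q_{ij}$ by $q_{ij}+\pi$. The resulting algebra $\Lambda$ over $k[[\pi]]$ is free on the monomials $x_1^{u_1}\cdots x_m^{u_m}$ with $0\leq u_i<c_i$. The algebra $\Lambda_K$ is a quantum complete intersection, and hence is self-injective. Thus Theorem \ref{degeneration} applies to $A$. If $m=c_1=c_2=2$ and $q_{12}=0$, then the left socle of $A$ contains $x_1$ and $x_1x_2$, so $A$ is not self-injective.
\end{example}

\section{Connected graded algebras}\label{Section 4}
This section contains the proof of Theorem \ref{T2}. Throughout, $A$ is connected of top degree $d\geq 1$, and $\omega=(DA)(-d)$. Thus $\omega_j=D(A_{d-j})$, and $\omega$ is concentrated in degrees $0,\ldots,d$. We will use the isomorphisms of vector spaces
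$$
\Ext^i_A(DA,A)\cong D\Tor^A_i(\omega,\omega).
$$

\begin{lemma}\label{divides}
Assume $\Ext^i_A(DA,A)=0$ for $1\leq i\leq 3d$. Then $H_\omega^2=H_A\cdot H_{\omega\otimes_A\omega}$, and $\dim_kA_d=1$.
\end{lemma}
\begin{proof}
By \ref{degree bound}, $\Tor_i^A(\omega,\omega)$ is concentrated in degrees at least $i$. Hence \eqref{Euler-Tor} and the assumption give
$$
H_\omega^2\equiv H_A\cdot H_{\omega\otimes_A\omega}\pmod{t^{3d+1}}.
$$
The space $\omega\otimes_A\omega$ is concentrated in degrees $0,\ldots,2d$. So both sides are polynomials of degree at most $3d$, and they are equal. The leading coefficient of $H_\omega$ is $\dim_kA_0=1$. Therefore the leading coefficient $\dim_kA_d$ of $H_A$ is also $1$.
\end{proof}

\begin{chunk}\label{defect}
Assume $\dim_kA_d=1$, and fix a nonzero element $\varphi\in\omega_0=D(A_d)$. For $0\leq j\leq d$, consider the pairing
$$
\mu_j\colon A_j\times A_{d-j}\to k;\quad (x,y)\mapsto\varphi(xy).
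$$
There are two maps $\lambda,\rho\colon A\to\omega$ of degree zero, given by $\lambda(x)=x\varphi$ and $\rho(x)=\varphi x$. The first is left $A$-linear and the second is right $A$-linear. The component $\rho_j$ is bijective if and only if $\mu_j$ is perfect, and $\lambda_j$ is bijective if and only if $\mu_{d-j}$ is perfect.

Suppose that $A$ is not self-injective. Then $\lambda$ is not bijective, so some $\mu_j$ is not perfect. Define integers $a$ and $b$ by
$$
a=\min\{j\mid\mu_j\text{ is not perfect}\},\qquad d-b=\max\{j\mid\mu_j\text{ is not perfect}\}.
$$
Since $\mu_0$ and $\mu_d$ are perfect, $a,b\geq 1$. Moreover:
\begin{itemize}
\item $\lambda_j$ is bijective unless $b\leq j\leq d-a$, and $\lambda_b$ is not bijective;
\item $\rho_j$ is bijective unless $a\leq j\leq d-b$, and $\rho_a$ is not bijective.
\end{itemize}
Let $C$ and $C'$ be the mapping cones of $\lambda$ and $\rho$, respectively. Each of them has $A$ in homological degree $1$ and $\omega$ in homological degree $0$.
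\end{chunk}

The next two lemmas bound $a$ and $b$. In both, we keep the assumptions and the notation of \ref{defect}.

\begin{lemma}\label{first bound}
If $\Ext^1_A(DA,A)=0$, then $a+b+2\leq d$.
\end{lemma}
\begin{proof}
We work in the derived category of graded $A$-modules, and write $\E^i_A(X,Y)$ for the space of morphisms $X\to Y[i]$. Since $\lambda_0$ is bijective, $\E^i_A(A,C)=0$ for all $i$. Hence the exact triangle $A\to\omega\to C\to A[1]$ gives $\E^0_A(C,C)\cong\E^0_A(\omega,C)$. The same triangle gives an exact sequence
$$
\E^0_A(\omega,\omega)\to\E^0_A(\omega,C)\to\E^1_A(\omega,A).
$$
Its first term is $k$ and its last term is zero. Thus $\dim_k\E^0_A(C,C)\leq 1$, and $C$ is indecomposable.

As $\dim_kA=\dim_k\omega$ and $\lambda$ is not bijective, both $\ker\lambda$ and $\Coker\lambda$ are nonzero. So the exact triangle
$$
(\ker\lambda)[1]\to C\to\Coker\lambda\to(\ker\lambda)[2]
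$$
does not split, and $\E^2_A(\Coker\lambda,\ker\lambda)\neq 0$. Both modules are concentrated in degrees $b,\ldots,d-a$. By \ref{degree bound}, $2\leq d-a-b$.
\end{proof}

\begin{lemma}\label{second bound}
If $\Ext^i_A(DA,A)=0$ for $1\leq i\leq 3d$, then $a+b+\max\{a,b\}\leq d$.
\end{lemma}
\begin{proof}
Set $c=\max\{a,b\}$. If $4c\leq d$, there is nothing to prove. So assume $4c>d$.

We first show that $H_\omega=H_A$. For $j<c$ and for $j>d-c$, at least one of $\lambda_j$ and $\rho_j$ is bijective. Hence $H_\omega-H_A=t^cq$, where $q$ is either zero or a polynomial of degree at most $d-2c$. By Lemma \ref{divides}, $H_A$ divides $(H_\omega-H_A)^2$. Since $H_A(0)=1$, it divides $q^2$. But $2(d-2c)<d=\deg H_A$, and so $q=0$.

It follows that $\lambda_b$ and $\rho_a$ are non-bijective maps between spaces of equal dimension. Thus $\ker\lambda_b\neq 0$ and $\ker\rho_a\neq 0$.

Next, consider the graded vector space $V=\h_2(C'\otimes^{\rm L}_AC)$. Let $C_{\geq b}$ be the subcomplex of $C$ formed by the elements of internal degree at least $b$, and define $C'_{\geq a}$ similarly. By \ref{defect}, the inclusions $C_{\geq b}\subseteq C$ and $C'_{\geq a}\subseteq C'$ are quasi-isomorphisms. Hence $C'\otimes^{\rm L}_AC$ is computed by the normalized bar complex
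$$
\bigoplus_{p\geq 0}\big(C'_{\geq a}\otimes_k(A_{>0})^{\otimes p}\otimes_kC_{\geq b}\big)[p].
$$
Only the summand with $p=0$ contributes to internal degree $a+b$. In that degree, the complex is the tensor product over $k$ of the cones of $\rho_a$ and $\lambda_b$. Therefore
\begin{equation}\label{lowest}
V_{a+b}\cong\ker\rho_a\otimes_k\ker\lambda_b\neq 0.
\end{equation}

On the other hand, the definitions of $C$ and $C'$ give exact triangles
$$
\omega\to\omega\otimes^{\rm L}_A\omega\to\omega\otimes^{\rm L}_AC\to\omega[1]
\quad\text{and}\quad
C\to\omega\otimes^{\rm L}_AC\to C'\otimes^{\rm L}_AC\to C[1].
$$
Since $\Tor_2^A(\omega,\omega)=0$, the first one shows that $\h_2(\omega\otimes^{\rm L}_AC)=0$. The second one then yields a degree preserving embedding of $V$ into $\h_1(C)=\ker\lambda$. Exchanging the two sides, we also get an embedding of $V$ into $\ker\rho$. By \eqref{lowest} and \ref{defect}, $a+b\leq d-a$ and $a+b\leq d-b$.
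\end{proof}

\begin{theorem}\label{connected}
Let $A$ be a connected graded algebra of top degree $d$, and assume $\Ext^i_A(DA,A)=0$ for $1\leq i\leq 3d$. Then $\dim_kA_d=1$. If $A$ is not self-injective, then the integers $a$ and $b$ of \ref{defect} satisfy
$$
a+b+\max\{a,b,2\}\leq d.
$$
\end{theorem}
\begin{proof}
Combine Lemmas \ref{divides}, \ref{first bound}, and \ref{second bound}.
\end{proof}

\begin{corollary}\label{connected cases}
Under the assumptions of Theorem \ref{connected}, each of the following conditions implies that $A$ is self-injective{\rm :}
\begin{enumerate}
\item $d\leq 3$.
\item The left socle of $A$ is $A_d$.
\item $\mu_j$ is perfect for all $j<d/2$.
\item $\mu_j$ is perfect for all $j\leq d/3$ and all $j\geq 2d/3$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (2), the left ideal $\ker\lambda$ meets the left socle trivially, because $\lambda_d$ is bijective. Hence $\lambda$ is injective, and so it is an isomorphism.

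In the other cases, suppose that $A$ is not self-injective, and apply Theorem \ref{connected}. Since $a,b\geq 1$, it gives $d\geq 4$, which excludes (1). In case (3), we have $a\geq d/2$, and so $2a+b>d$. In case (4), both $a$ and $b$ are greater than $d/3$. Each of these contradicts the theorem.
\end{proof}

\begin{remark}\label{Wilson-remark}
(1) Let $A$ be a connected graded counterexample to the conjecture. By Lemma \ref{divides}, the polynomial $H_{\omega\otimes_A\omega}$ has degree $d$. Hence $\E^0_A(\omega,A)\cong D((\omega\otimes_A\omega)_d)$ is nonzero. So there are nonzero, non-invertible maps of degree zero in both directions between $A$ and $\omega$. Consequently, no shift of the two summands makes the endomorphism algebra of $A\oplus\omega$ positively graded. This is why the theorem of Wilson \cite{Wilson} does not apply directly.

(2) The first case left open by Theorem \ref{connected} is $d=4$ and $a=b=1$. We do not know whether it occurs. By Theorem \ref{degeneration}, such an algebra cannot be a graded degeneration of a self-injective algebra.
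\end{remark}

\section{Torsionfreeness of simple modules}\label{Section 5}
We now prove Theorem \ref{T3}; see Theorem \ref{simple}. The algebra $A$ is positively graded, but not necessarily connected.

\begin{chunk}\label{Cartan}
For a graded left module $M$, let $[M]$ be the column vector with entries $H_{e_iM}$. For a graded right module $N$, let $[N]$ be the row vector with entries $H_{Ne_j}$. The graded Cartan matrix $\mathbf C=(H_{e_iAe_j})_{i,j}$ is the identity at $t=0$, so it is invertible over $\Z[[t]]$ and over $\Q(t)$. For a matrix $X$, let $X^\dagger$ be the matrix obtained by transposing $X$ and replacing $t$ with $t^{-1}$.

Let $F\to M$ be the minimal graded projective resolution. Let $\beta_i$ be the column vector whose $j$-th entry is the sum of the monomials $t^l$ over all summands $Ae_j(-l)$ in a decomposition of $F_i$. Then $[F_i]=\mathbf C\beta_i$. Since $(Ae_j(-l))^\ast\cong e_jA(l)$, we also have $[F_i^\ast]=\beta_i^\dagger\mathbf C$. Taking alternating sums gives the first equality below, and the second is obtained in the same way:
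\begin{align}
\sum_{i\geq 0}(-1)^i[\Ext^i_A(M,A)]&=[M]^\dagger(\mathbf C^\dagger)^{-1}\mathbf C,\label{left}\\
\sum_{i\geq 0}(-1)^i[\Ext^i_{A^{\rm op}}(N,A)]&=\mathbf C(\mathbf C^\dagger)^{-1}[N]^\dagger.\label{right}
\end{align}
By \ref{degree bound}, these sums converge in $\Q((t^{-1}))$, which contains $\Q(t)$ as a subfield.
\end{chunk}

\begin{lemma}\label{Euler-torsionfree}
Let $M$ be a graded $\infty$-torsionfree $A$-module. Then
$$
\sum_{i\geq 1}(-1)^iH_{\Ext^i_A(M,A)}=0\quad\text{in }\Z((t^{-1})).
$$
\end{lemma}
\begin{proof}
By \ref{def-torsionfree}, the equality \eqref{right} for $N=M^\ast$ becomes $[M]=\mathbf C(\mathbf C^\dagger)^{-1}[M^\ast]^\dagger$. This is an identity over $\Q(t)$. Applying $\dagger$ to it, we get $[M]^\dagger=[M^\ast]\mathbf C^{-1}\mathbf C^\dagger$. Hence the right hand side of \eqref{left} equals $[M^\ast]$, which is the term with $i=0$ on the left hand side. Cancel this term and add up the entries.
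\end{proof}

\begin{theorem}\label{simple}
Let $A$ be a positively graded algebra and $r\geq 0$. The following conditions are equivalent{\rm :}
\begin{enumerate}
\item $\Omega^r(S_j)$ is $\infty$-torsionfree for $1\leq j\leq n$.
\item $\id_A(A)\leq r$ and $\id_{A^{\rm op}}(A)\leq r$.
\end{enumerate}
In particular, $A$ is self-injective if and only if all its simple left modules are $\infty$-torsionfree.
\end{theorem}
\begin{proof}
$(2)\Longrightarrow(1)$. Under (2), every $r$-th syzygy module is Gorenstein projective; see \cite[Theorem 10.2.14]{EJ}.

$(1)\Longrightarrow(2)$. For $i\geq 1$, there is a graded isomorphism $\Ext^i_A(\Omega^r(S_j),A)\cong\Ext^{r+i}_A(S_j,A)$. So Lemma \ref{Euler-torsionfree} gives
\begin{equation}\label{tail}
\sum_{i>r}(-1)^iH_{\Ext^i_A(S_j,A)}=0\quad\text{for } 1\leq j\leq n.
\end{equation}
Let $A\to I^\bullet$ be the minimal graded injective resolution of the left module $A$. Its terms are
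$$
I^i\cong\bigoplus_{j=1}^nD(e_jA)\otimes_k\Ext^i_A(S_j,A).
$$
Set $Z=\ker(I^{r+1}\to I^{r+2})$. By \ref{degree bound}, the exact sequence $0\to Z\to I^{r+1}\to I^{r+2}\to\cdots$ is finite in each internal degree. Together with \eqref{tail}, this yields
$$
(-1)^{r+1}H_Z=\sum_{i>r}(-1)^iH_{I^i}=\sum_{j=1}^nH_{D(e_jA)}\sum_{i>r}(-1)^iH_{\Ext^i_A(S_j,A)}=0.
$$
Thus $Z=0$, and $\id_A(A)\leq r$.

It follows that $\Ext^i_A(\Omega^r(S_j),A)=0$ for all $i>0$, so each $\Omega^r(S_j)$ is Gorenstein projective. Gorenstein projective modules are closed under extensions. By the Horseshoe lemma and induction on length, the left module $DA$ has Gorenstein projective dimension at most $r$. Holm \cite[Theorem 2.2]{Holm} proved that the Gorenstein projective dimension of a module of finite injective dimension equals its projective dimension. Hence $DA$ has projective dimension at most $r$, which means that $\id_{A^{\rm op}}(A)\leq r$.
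\end{proof}

\begin{remark}
The grading is what makes the infinite alternating sums above converge. We do not know whether Theorem \ref{simple} holds for all finite dimensional algebras.
\end{remark}

\end{document}
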